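\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Resolvent bounds in rough anisotropic media]{Optimal resolvent bounds and local energy decay in rough anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal growth of the cutoff resolvent, and the optimal rate of local energy decay, for anisotropic wave equations in dimension $n\ge3$ with a prescribed modulus of continuity and arbitrary trapping. Burq's rates $e^{Ck}$ and $1/\log t$ hold for Lipschitz coefficients and in no larger continuity class. For log-Lipschitz coefficients they become $\exp(k^N)$ and $(\log t)^{-1/N}$, and $N$ can be arbitrarily large.
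\end{abstract}
\maketitle

\addtocounter{section}{1}

\noindent Let $n\ge3$, and consider on $\R^n$ the operator
\begin{equation}\label{e:p}
P:=-\rho^{-1}\nabla\cdot A\nabla .
\end{equation}
Here $A$ is a real symmetric matrix and $\rho$ is a scalar. Both are continuous and positive, and $A=I$, $\rho=1$ outside of a ball $B_R=\{|x|<R\}$, $R\ge1$. Then $P$ is selfadjoint on $L^2(\rho\,dx)$ with form domain $H^1(\R^n)$; Laplace--Beltrami operators are a special case. Writing $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$, put
\[
\cR(k):=\sup_{0<\varepsilon\le1}\big\|\mathbf 1_{B_R}(P-(k+i\varepsilon)^2)^{-1}\mathbf 1_{B_R}\big\|_{L^2\to L^2},\qquad
\cD(t):=\sup_u\frac{\|\nabla u(t)\|_{B_R}+\|\partial_tu(t)\|_{B_R}}{\|Pu(0)\|+\|\nabla\partial_tu(0)\|}.
\]
The last supremum is over the nonzero solutions of $(\partial_t^2+P)u=0$ whose initial data belong to $D(P)\times H^1$ and vanish outside of $B_R$.

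We measure regularity by a modulus of continuity of the form
\begin{equation}\label{e:mu}
\mu(s):=s\,\omega(\log(1/s)),\qquad 0<s\le 1/e,
\end{equation}
where $\omega\colon[1,\infty)\to[1,\infty)$ is continuous and nondecreasing, and $\omega(2T)\le C\omega(T)$. We write $A\in C^\mu$ if $|A(x)-A(y)|\le C\mu(|x-y|)$ for some $C$ and all $0<|x-y|\le1/e$. The \textit{Osgood condition} is
\begin{equation}\label{e:osg}
\int_0^{1/e}\frac{ds}{\mu(s)}=\int_1^\infty\frac{dT}{\omega(T)}=\infty .
\end{equation}
When it holds, we define $\Phi_a(k)$, for $a\ge0$ and $k\ge e$, by
\begin{equation}\label{e:phi}
\int_{1/\Phi_a(k)}^{1/k}\frac{ds}{\mu(s)}=\int_{\log k}^{\log\Phi_a(k)}\frac{dT}{\omega(T)}=a .
\end{equation}
This function governs both $\cR$ and $\cD$:

\begin{thm}\label{t:up}
If \eqref{e:osg} holds and $A,\rho\in C^\mu$, then there are $a,C,t_0>0$ such that
\begin{align}
\cR(k)&\le\exp\Phi_a(k),&k&\ge e,\label{e:t1}\\
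\cD(t)&\le C/\Phi_a^{-1}(\log t),&t&\ge t_0.\label{e:t2}
\end{align}
\end{thm}

\begin{thm}\label{t:low}
Let $\omega$ be unbounded, and let $\rho=1$.

\textup{(i)} If \eqref{e:osg} holds, then for every $a>0$ there are $R$, a matrix $A\in C^\mu$, a constant $c>0$, and sequences $k_j,t_j\to\infty$ such that
\begin{equation}\label{e:t3}
\cR(k_j)\ge\exp\Phi_a(k_j),\qquad \cD(t_j)\ge c/\Phi_a^{-1}(\log t_j).
\end{equation}

\textup{(ii)} If \eqref{e:osg} fails, then there are $R$ and $A\in C^\mu$ such that $P$ has a positive eigenvalue with a compactly supported eigenfunction.
\end{thm}

Here are the resulting rates in three cases, with $0<\beta<1$:
\[
\begin{array}{c|c|c}
\mu(s)&\Phi_a(k)&1/\Phi_a^{-1}(\log t)\\ \hline
s& e^ak& e^a/\log t\\
s\log^\beta(1/s)& k\exp\big((a+o(1))(\log k)^\beta\big)&\exp\big((a+o(1))(\log\log t)^\beta\big)/\log t\\
s\log(1/s)& k^{e^a}&(\log t)^{-e^{-a}}
\end{array}
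\]
The rates in the first row are due to Burq \cite{bu} for smooth coefficients, with an obstacle allowed, and smooth media with stable trapping show that they cannot be improved \cite{ra}. See \cite{bu2,cv} for long range perturbations and \cite{be} for jumps across a smooth interface. The work on lowering the regularity has concentrated on potentials and scalar wave speeds, for which the principal part of $\rho(P-k^2)$ stays smooth. Datchev \cite{da} and Shapiro \cite{sh} obtained Burq's bounds at the Lipschitz level (see also \cite{gs}), and a weaker bound, with exponent $Ck^{4/3}\log k$, holds with no continuity at all \cite{kv,sh2}; see \cite{vo2} for the H\"older scale. A rough matrix $A$ behaves differently: Filonov \cite{fi} found one which is H\"older of every order below $1$ and has a compactly supported eigenfunction. For Lipschitz $A$ the classical Carleman estimates apply, and that case of Theorem \ref{t:up} will not surprise experts. To our knowledge, the growth of the resolvent between these two classes was not known, nor whether Burq's rates survive anywhere below Lipschitz regularity.

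They do not. If $\omega$ is unbounded, then $\Phi_a(k)/k\to\infty$ for each $a>0$. Moreover, for any concave modulus $\mu_0$ with $\mu_0(s)/s\to\infty$ as $s\to0$, a multiple of
\[
\omega(T)=\inf_{S\ge1}\,\max(1,T/S)\,e^S\mu_0(e^{-S})
\]
satisfies our hypotheses and \eqref{e:osg}, is unbounded, and gives $\mu\le C\mu_0$. Thus \textit{the bounds $\cR(k)\le e^{Ck}$ and $\cD(t)\le C/\log t$ hold throughout a continuity class if and only if that class is the Lipschitz one.}

The closest earlier results concern unique continuation. Mandache \cite{ma}, following Pli\'s \cite{pl} and Miller \cite{mi}, showed that it fails for every non-Osgood modulus; part (ii) of Theorem \ref{t:low} is essentially a combination of \cite{ma} and \cite{fi}, and we include it because it costs only a few lines. Jeznach \cite{je} proved strong unique continuation for Osgood moduli, under mild extra hypotheses, using Almgren's frequency function. Like him, we smooth the coefficients at a scale tied to the frequency, an idea which goes back to \cite{cds}. We do so inside a Carleman estimate, which allows a source term. To close the estimate at infinity we use the weighted radial energy method of Cardoso and Vodev \cite{cv} and Datchev \cite{da}.

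The main new point is part (i) of Theorem \ref{t:low}. As in \cite{pl,mi,ma}, and in the recent constructions \cite{klp,dj}, a solution is made to decay rapidly by passing it through a chain of Fourier modes. Such a chain serves just one frequency, while \eqref{e:t3} requires one medium serving infinitely many. The chains cannot be placed side by side, because each of them needs a region of the same fixed thickness. We therefore put them on top of one another. This is possible because we couple the modes through thin layers, each of which is exactly transparent to waves with one particular direction of oscillation: see Lemma \ref{l:layer} and \eqref{e:transp}.

The examples depend essentially on anisotropy and on $n\ge3$, and we make no claim of optimality for scalar $A$. We also do not treat obstacles, or determine the best $a$ for a given medium.

\section{Proof of Theorem \ref{t:up}}

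\noindent The proof rests on three lemmas. The first is a three ball inequality for coefficients close to Lipschitz ones, the second iterates it across $B_{2R}$, and the third provides the smallness outside of $B_{2R}$ with which the iteration starts.

The doubling of $\omega$ gives $\omega(T)\le C(T/S)^p\omega(S)$ for some $p$ and all $T\ge S\ge1$. Hence
\begin{equation}\label{e:muprop}
\omega(T)\le CT^p,\qquad \mu(s)\le C\mu(s')\ \text{ for } s\le s'.
\end{equation}
By \eqref{e:phi}, $\Phi_a\circ\Phi_b=\Phi_{a+b}$, and $\Phi_a(k)/k$ is nondecreasing in $k$ and at least $e^a$. It follows that
\begin{equation}\label{e:phiprop}
e^b\Phi_a(k)\le\Phi_{a+b}(k),\qquad \Phi_a(e^bk)\le\Phi_{a+b}(k),\qquad \Phi_a(k)^2/k\le\Phi_{2a}(k).
\end{equation}

\begin{lem}\label{l:three}
Given $d\ge2$ and $\Lambda\ge1$, there are $C,c,\tau_0>0$ and $\gamma\in(0,1)$ with the following property. Let $\cA,\cA_0$ be real symmetric matrices on $B_4\subset\R^d$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. Suppose that $\cA_0$ is smooth, and that
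\[
|\nabla\cA_0|\le1,\qquad|\cA-\cA_0|\le c\tau^{-1/2},\qquad\tau\ge\tau_0 .
\]
If $U\in H^1(B_4)$ and $\nabla\cdot\cA\nabla U=F\in L^2(B_4)$, then
\begin{equation}\label{e:three}
\|U\|_{B_2}\le Ce^\tau\big(\|U\|_{B_1}+\|F\|_{B_4}\big)+Ce^{-\gamma\tau}\|U\|_{B_4}.
\end{equation}
\end{lem}

\begin{lem}\label{l:prop}
Under the hypotheses of Theorem \ref{t:up}, there are $a_0>0$ and $\sigma_0\ge e$ such that the following holds for all $z\in\mathbb C$ and $\sigma\ge\sigma_0(1+|z|)$. If $u\in H^1(B_{4R})$ solves $(P-z^2)u=f$ in $B_{4R}$, and
\[
\|u\|_{B_{4R}}\le1,\qquad \|f\|_{B_{4R}}+\|u\|_{B_{3R}\setminus B_{2R}}\le e^{-\Phi_{a_0}(\sigma)},
\]
then $\|u\|_{B_{2R}}\le e^{-\sigma}$.
\end{lem}

\begin{lem}\label{l:ext}
Let $z=k+i\varepsilon$ with $k>0$ and $0<\varepsilon\le1$. Let $f\in L^2$ vanish outside of $B_R$, and let $u=(P-z^2)^{-1}f$. Then, for all $L\ge6R(1+k)$,
\begin{equation}\label{e:ext}
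\|u\|^2_{B_{3R}\setminus B_{2R}}\le e^{CL^2/k}\|f\|\,\|u\|_{B_R}+e^{-L/4}\|u\|^2_{B_{4R}},
\end{equation}
with $C$ independent of $z$, $f$, and $L$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:three}]
We may take $U$ real. Let $L_0=\nabla\cdot\cA_0\nabla$, and on $\Omega=\{1/4<|x|<4\}$ put
\[
\phi:=\tau e^{-\beta|x|},\qquad\lambda:=\beta\phi,\qquad Y:=-\cA_0x/|x|,\qquad g:=\cA_0x\cdot x/|x|^2 .
\]
Then $\cA_0\nabla\phi=\lambda Y$ and $Y\cdot\nabla\lambda=\beta\lambda g$. Also $g\ge\Lambda^{-1}$, and $Y$, $g$ are bounded in $C^1$ independently of $\beta$ and $\tau$. Write $\|w\|_\tau:=\tau^{3/2}\|e^\phi w\|+\tau^{1/2}\|e^\phi\nabla w\|$.

We first recall the classical Carleman estimate (cf.\ \cite[Chapter VIII]{ho}), in order to see that its constants depend only on $d$ and $\Lambda$. For $w\in C_0^\infty(\Omega)$ and $v=e^\phi w$ we have $e^\phi L_0w=Sv+Tv+O_\beta(\tau)v$, where
\[
Sv:=L_0v+\lambda^2gv,\qquad Tv:=-2\lambda Y\cdot\nabla v-2\beta\lambda gv .
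\]
Integration by parts gives
\begin{align*}
\langle Sv,-2\lambda Y\cdot\nabla v\rangle&=\int \beta\big(2\lambda(Y\cdot\nabla v)^2-\lambda g\,\cA_0\nabla v\cdot\nabla v+3\lambda^3g^2v^2\big)+O(\lambda|\nabla v|^2+\lambda^3v^2),\\
\langle Sv,-2\beta\lambda gv\rangle&=\int\beta\big(2\lambda g\,\cA_0\nabla v\cdot\nabla v-2\lambda^3g^2v^2\big)+O_\beta(\tau|v||\nabla v|).
\end{align*}
Fix $\beta$ large, and then take $\tau$ large. Adding the two identities shows that $\|w\|_\tau^2\le C\langle Sv,Tv\rangle\le C\|Sv+Tv\|^2$. Absorbing the term $O_\beta(\tau)v$, we obtain
\begin{equation}\label{e:c1}
\|w\|_\tau\le C\|e^\phi L_0w\| .
\end{equation}
By density this holds for $w\in H^2$ with compact support in $\Omega$.

Next we allow a source in divergence form; for much more general estimates of this kind see \cite{ip,lt}. Suppose that $L_0w=f+\nabla\cdot G$, where $w\in H^1$ and $f,G\in L^2$ are supported in $\Omega'=\{1/2\le|x|\le7/2\}$. Let $y\in H^1_0(\Omega)$ solve $(L_0-K\tau^2)y=\nabla\cdot G$. If the constant $K$ is large enough, testing against $e^{2\phi}y$ gives
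\[
\|e^\phi\nabla y\|+\tau\|e^\phi y\|\le C\|e^\phi G\|.
\]
Fix $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $\Omega'$. Then
\[
L_0(w-\zeta y)=f-K\tau^2\zeta y-[L_0,\zeta]y\in L^2,
\]
so $w-\zeta y\in H^2$. Applying \eqref{e:c1} to this function, we find
\begin{equation}\label{e:c2}
\|w\|_\tau\le C\|e^\phi f\|+C\tau\|e^\phi G\|.
\end{equation}
If instead $\nabla\cdot\cA\nabla w=f+\nabla\cdot G$, we apply \eqref{e:c2} with $G+(\cA_0-\cA)\nabla w$ in place of $G$. The extra term is at most $Cc\,\tau^{1/2}\|e^\phi\nabla w\|$, which is absorbed when $c$ is small. So \eqref{e:c2} holds in this case too.

Now take $w=\chi U$, where $\chi\in C_0^\infty(\Omega')$ equals $1$ for $3/4\le|x|\le3$. Then $f=\chi F+\cA\nabla\chi\cdot\nabla U$ and $G=U\cA\nabla\chi$, and \eqref{e:c2} gives
\[
e^{\tau e^{-2\beta}}\|U\|_{B_2\setminus B_1}\le Ce^\tau\big(\|U\|_{H^1(B_{3/4})}+\|F\|_{B_4}\big)+Ce^{\tau e^{-3\beta}}\|U\|_{H^1(B_{7/2})}.
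\]
Caccioppoli's inequality turns this into \eqref{e:three}, with $\gamma=e^{-2\beta}-e^{-3\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:prop}]
We add a variable, as in \cite{lr}. On $\R^{n+1}$ put $U(x,y):=e^{zy}u(x)$ and $\cA:=\diag(A,\rho)$, so that $\nabla\cdot\cA\nabla U=-\rho e^{zy}f$.

Let $s\ge\sigma$, and let $\cA_0$ be a mollification of $\cA$ at scale $1/s$. By \eqref{e:muprop},
\[
|\cA-\cA_0|\le Cs^{-1}\omega(\log s)=o(s^{-1/2}),\qquad|\nabla\cA_0|\le C\omega(\log s).
\]
Put $r:=c_0/\omega(\log s)$, where $c_0\le1/5$ is a small constant. If $\sigma_0$ is large, then after rescaling by $r$ we may apply Lemma \ref{l:three} with $\tau=s/2$. We center the balls at $(x_0,0)$, where $B(x_0,4r)\subset B_{4R}$. The ball of radius $2r$ contains $B(x_0,7r/4)\times(-r/2,r/2)$, and so
\begin{equation}\label{e:local}
\|u\|_{B(x_0,7r/4)}\le Ce^{|z|}\Big(e^{s/2}\big(\|u\|_{B(x_0,r)}+\|f\|_{B(x_0,4r)}\big)+e^{-\gamma s/2}\|u\|_{B(x_0,4r)}\Big).
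\end{equation}

Put $I(t):=\|f\|_{B_{4R}}+\|u\|_{\{t<|x|<3R\}}$. For $0<t\le2R$, let $x_0$ run through a maximal $r/4$-separated subset of the sphere $|x|=t+r$. The balls $B(x_0,7r/4)$ cover $\{t-r/2<|x|\le t\}$, the balls $B(x_0,r)$ lie in $\{t<|x|<3R\}$, and the balls $B(x_0,4r)$ lie in $B_{4R}$ and have bounded overlap. Summing the squares of \eqref{e:local} gives
\[
I(t-r/2)\le Ce^{|z|}\big(e^{s/2}I(t)+e^{-\gamma s/2}\big).
\]
Hence, with $\theta:=\gamma/4$ and $\sigma_0$ large,
\begin{equation}\label{e:step}
I(t)\le e^{-s}\quad\Longrightarrow\quad I\big(t-c_0/(2\omega(\log s))\big)\le e^{-\theta s}.
\end{equation}

Let $s_j:=\theta^j\Phi_{a_0}(\sigma)$, and let $J$ be the last index with $s_J\ge\sigma$. By hypothesis $I(2R)\le e^{-s_0}$. By \eqref{e:phi}, and since $\omega$ is nondecreasing and at least $1$,
\[
a_0=\int_{\log\sigma}^{\log s_0}\frac{dT}{\omega(T)}\le\log(1/\theta)\Big(2+\sum_{0\le j<J}\frac1{\omega(\log s_j)}\Big).
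\]
So if $a_0$ is large, applying \eqref{e:step} with $s=s_0,s_1,\dots$ brings $t$ down to $0$ in at most $J$ steps. This gives $I(0)\le e^{-s_J}\le e^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ext}]
As in \cite{bu}, we treat low and high angular momenta separately. For $r=|x|>R$, expand $r^{(n-1)/2}u$ in an orthonormal basis of spherical harmonics. The coefficients $v_j(r)$ satisfy
\[
v_j''=(\lambda_jr^{-2}-z^2)v_j,
\]
where each $\lambda_j\ge0$ is of the form $\ell(\ell+n-2)+(n-1)(n-3)/4$.

For $\lambda_j\le L^2$ we use a weighted energy, and control the terms containing $\varepsilon$ by the imaginary part of the equation, following \cite{cv,da}. Put $F_j:=|v_j'|^2+|z|^2|v_j|^2$. Since $\big||z|^2-z^2\big|=2\varepsilon|z|$,
\[
F_j'=2\re\big((\lambda_jr^{-2}+|z|^2-z^2)v_j\bar v_j'\big)\ge-\Big(\frac{\lambda_j}{kr^2}+2\varepsilon\Big)F_j .
\]
With the weight $w_j:=e^{-\lambda_j/(kr)}\le1$, this gives $(w_jF_j)'\ge-2\varepsilon F_j$. As $F_j$ is integrable,
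\begin{equation}\label{e:lowmodes}
k^2|v_j(r)|^2\le F_j(r)\le2\varepsilon e^{L^2/k}\int_R^\infty F_j,\qquad r>R .
\end{equation}
Pairing $(P-z^2)u=f$ with $u$, and taking imaginary and real parts, we get
\[
k\varepsilon\|u\|^2\le C\|f\|\|u\|_{B_R},\qquad\|\nabla u\|^2\le C|z|^2\|u\|^2+C\|f\|\|u\|_{B_R}.
\]
Therefore
\[
\varepsilon\sum_j\int_R^\infty F_j\le C\varepsilon\big(\|\nabla u\|^2+(1+|z|^2)\|u\|^2\big)\le Ck^{-1}(1+k)^2\|f\|\|u\|_{B_R}.
\]
Sum \eqref{e:lowmodes} over the $j$ with $\lambda_j\le L^2$, and integrate over $(2R,3R)$. Since $L^2/k\ge\max(k,1/k)$, the result is bounded by the first term on the right of \eqref{e:ext}.

For $\lambda_j>L^2$, the function $y=|v_j|^2$ satisfies
\[
y''\ge2(\lambda_jr^{-2}-k^2)y\ge(L/4R)^2y\qquad\text{on }(R,4R).
\]
Comparing $t\mapsto y(r+t)+y(r-t)$ with a hyperbolic cosine gives $y(r+R)+y(r-R)\ge e^{L/4}y(r)$ for $2R<r<3R$. Integrating in $r$ and summing in $j$ gives the second term.
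\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
Write $\cG(z):=(P-z^2)^{-1}$ and $\cG_0(z):=(-\Delta-z^2)^{-1}$, where $z=k+i\varepsilon$, $k>0$, $0<\varepsilon\le1$. The kernel of $\cG_0(z)$ is $|x-y|^{2-n}h(z|x-y|)$, where $h(\zeta)$ is a multiple of $\zeta^{(n-2)/2}H^{(1)}_{(n-2)/2}(\zeta)$. In the first quadrant, $|h|+|\zeta h'|+|\zeta^2h''|\le C(1+|\zeta|)^{n+1}$. By Schur's test,
\begin{equation}\label{e:free}
\|\cG_0(z)\|_{L^2(B_{4R})\to L^2(B_{4R})}+k\|\partial_z\cG_0(z)\|_{L^2(B_{4R})\to H^1(B_{4R})}\le C(1+k)^C.
\end{equation}
Fix $\chi_0,\chi_1\in C_0^\infty(B_{2R})$ with $\chi_0=1$ near $\overline{B_R}$ and $\chi_1=1$ near $\supp\chi_0$. Let $f\in L^2$ vanish outside of $B_R$, and let $u=\cG(z)f$. Then
\begin{equation}\label{e:rep}
(1-\chi_1)u=\cG_0(z)[\Delta,\chi_1]u,\qquad\|[\Delta,\chi_1]u\|\le C(1+k)\|u\|_{B_{2R}},
\end{equation}
the inequality being Caccioppoli's. Consequently
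\begin{equation}\label{e:outer}
\|u\|_{B_{4R}}\le C(1+k)^C\|u\|_{B_{2R}}.
\end{equation}

To prove \eqref{e:t1}, normalize $\|u\|_{B_{4R}}=1$. Put $\sigma:=\sigma_1(1+k)$ and $S:=\Phi_{a_0}(\sigma)$. If the constant $\sigma_1$ is large, then \eqref{e:outer} rules out $\|u\|_{B_{2R}}\le e^{-\sigma}$. So Lemma \ref{l:prop}, followed by Lemma \ref{l:ext} with $L=16S$, gives
\[
e^{-S}\le\|f\|+\|u\|_{B_{3R}\setminus B_{2R}}\le\|f\|+e^{CS^2/k}\|f\|^{1/2}+e^{-2S}.
\]
Since $S\ge k$, this implies $\|f\|\ge e^{-CS^2/k}$, and thus $\cR(k)\le e^{CS^2/k}$. For $k\ge e$, \eqref{e:t1} now follows from \eqref{e:phiprop}. For $k\le e$, $S$ is bounded and we get $\cR(k)\le e^{C/k}$.

We turn to \eqref{e:t2}. Let $K\ge e$, and let $\Gamma_K:=\{1/K\le\re z\le2K,\ 0<\im z\le1\}$. Below, $a$ increases from line to line but does not depend on $K$. By \eqref{e:phiprop} and the bounds just proved, with $2R$ in place of $R$, the norm of $\cG(z)$ on $L^2(B_{2R})$ is at most $\exp\Phi_a(K)$ on $\Gamma_K$. We obtain continuity in $z$ from an identity of Vodev \cite{vo}, used for the same purpose in \cite{sh}. For $z,z'\in\Gamma_K$, put
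\[
u':=\cG(z')f,\qquad y:=(\cG_0(z)-\cG_0(z'))[\Delta,\chi_1]u'.
\]
By \eqref{e:rep}, $(-\Delta-z^2)y=(z^2-z'^2)(1-\chi_1)u'$. Hence
\[
(P-z^2)\big(u'+(1-\chi_0)y\big)=f+(z'^2-z^2)\chi_1u'+[\Delta,\chi_0]y,
\]
that is,
\[
\cG(z)f-\cG(z')f=(1-\chi_0)y-\cG(z)\big((z'^2-z^2)\chi_1u'+[\Delta,\chi_0]y\big).
\]
With \eqref{e:free} and \eqref{e:rep}, this shows that $\mathbf 1_{B_{2R}}\cG(z)\mathbf 1_{B_R}$ is Lipschitz on $\Gamma_K$, with constant at most $\exp\Phi_a(K)$. It therefore has Lipschitz boundary values. Stone's formula and one integration by parts give
\begin{equation}\label{e:mid}
\big\|\mathbf 1_{B_{2R}}\varphi(\sqrt P)e^{\pm it\sqrt P}\mathbf 1_{B_R}\big\|\le Ct^{-1}\|\varphi\|_{C^1}\exp\Phi_a(K)
\end{equation}
for all $\varphi\in C^1(\R)$ supported in $[1/K,2K]$.

Let $u$ solve the wave equation with data $u_0,u_1$ as in the definition of $\cD$, normalized so that $\|Pu_0\|+\|\nabla u_1\|=1$. By Poincar\'e's inequality $\|u_0\|+\|u_1\|\le C$. By Hardy's inequality and duality, $\|P^{-1/2}u_1\|\le C$. Take a smooth $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and split
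\[
u=\psi(K\sqrt P)u+\big(\psi(\sqrt P/K)-\psi(K\sqrt P)\big)u+\big(1-\psi(\sqrt P/K)\big)u .
\]
By the spectral theorem, the first and last terms have total energy at most $CK^{-2}$. Call the middle term $w$. The estimate \eqref{e:mid} bounds $w$, $\partial_tw$, and $Pw$ in $L^2(B_{2R})$, and Caccioppoli's inequality then bounds $\nabla w$ in $L^2(B_R)$. Absorbing powers of $K$ by increasing $a$, we arrive at
\[
\cD(t)\le CK^{-1}+Ct^{-1}\exp\Phi_a(K).
\]
Choose $K=\Phi_{a+1}^{-1}(\log t)$. Then $\Phi_a(K)\le(\log t)/e$ by \eqref{e:phiprop}, and $K\le\log t$. So the second term is at most $Ct^{-1/2}\le C/K$.
\end{proof}

\section{Proof of Theorem \ref{t:low}}

\noindent From now on $\omega$ is unbounded. We work on $\R_x\times\T^2_\theta$, where $\T=\R/2\pi\Z$, with operators
\[
\cL_B:=\partial_x^2+\nabla_\theta\cdot B(x,\theta)\nabla_\theta ,
\]
and move to $\R^n$ only at the end. Fix a smooth even function $\kappa$ with $1/2=\kappa(0)\le\kappa\le1$, and with $\kappa(x)=1$ for $|x|\ge1/2$. This is the well which traps the waves.

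We say that $B=G(x)+M(x,\theta)$ is \textit{admissible} if $G$ and $M$ are smooth real symmetric $2\times2$ matrices, even in $x$, such that:
\begin{enumerate}
\item[(a)] $G=\kappa I$ for $|x|\le1$, $G=I$ for $|x|\ge2$, and $\sup_{|x|\ge1}|G-I|+\sup|M|<1/10$.
\item[(b)] For $x\ge0$, $M$ vanishes outside of finitely many disjoint closed intervals in $(1,2)$, of total length less than $1/2$. We call these the \textit{layers}.
\item[(c)] Each layer has a vector $v\in\Z^2\setminus\{0\}$ such that, in the layer, $M$ is a function of $(x,v\cdot\theta)$ and $Mv\cdot v=0$.
\end{enumerate}
Condition (c) makes a layer transparent to the modes parallel to its vector:
\begin{equation}\label{e:transp}
\nabla_\theta\cdot M\nabla_\theta e^{i\xi\cdot\theta}=0\qquad\text{if }\xi\in\Z v .
\end{equation}

Two lemmas are needed. The first shows that a layer can nevertheless create or remove a mode. The second adds one more quasimode to any admissible medium.

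\begin{lem}\label{l:layer}
Let $\xi,\xi'\in\Z^2$ be linearly independent, and put $v=\xi'-\xi$. Let $f,g,h$ be smooth real functions on a compact interval, with $f>0$ and $|g|\le f/2$. There is a smooth real symmetric matrix $M=M(x,v\cdot\theta)$, vanishing wherever $h$ does, such that $Mv\cdot v=0$,
\begin{equation}\label{e:layer}
\nabla_\theta\cdot M\nabla_\theta\big(fe^{i\xi\cdot\theta}+ge^{i\xi'\cdot\theta}\big)=-he^{i\xi'\cdot\theta},
\end{equation}
and, with an absolute constant $C$,
\[
\|M\|_{C^1}\le C(|\xi|+|\xi'|)^3\,\|h/f\|_{C^1}\big(1+\|g/f\|_{C^1}\big).
\]
\end{lem}

\begin{lem}\label{l:stage}
Suppose that \eqref{e:osg} holds, and let $a>0$. There is $C_a$, depending only on $a$ and $\omega$, with the following property. For every admissible $B$ and every sufficiently large integer $m$, there are an admissible $B+D$, a number $k\in[m/2,m]$, and a nonzero $u\in C_0^\infty((-4,4)\times\T^2)$ such that
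\begin{gather}
\|(\cL_{B+D}+k^2)u\|\le e^{-\Phi_a(k)}\|u\|,\label{e:quasi}\\
|D(p)-D(p')|\le C_a\mu(|p-p'|),\qquad 0<|p-p'|\le1/e .\label{e:dmod}
\end{gather}
Moreover $\sup|D|\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:layer}]
Put $s=v\cdot\theta$ and $W=f+ge^{is}$, so that $|W|\ge f/2$. Since $\xi,v$ is a basis, we may define $M$ by prescribing
\[
Mv\cdot v=0,\qquad Mv\cdot\xi=b(x,s),\qquad M\xi\cdot\xi=p(x,s).
\]
The left side of \eqref{e:layer} is then $e^{i\xi\cdot\theta}(-pW+2ibW_s+ib_sW)$. Multiply \eqref{e:layer} by $e^{-i\xi\cdot\theta}\overline W$, and note that $\im(\overline WW_s)=g(f\cos s+g)$. The imaginary and real parts of the resulting equation are
\[
(b|W|^2)_s=-hf\sin s,\qquad p|W|^2+2bg(f\cos s+g)=h(f\cos s+g).
\]
They are solved by
\[
b=\frac{hf\cos s}{|W|^2},\qquad p=\frac{(h-2bg)(f\cos s+g)}{|W|^2}.
\]
These are linear in $h/f$, with coefficients which are smooth functions of $g/f$ and $s$. Since $|\det(\xi,v)|\ge1$, the basis dual to $\xi,v$ has length $O(|\xi|+|\xi'|)$, and the bound on $M$ follows.
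\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stage}]
Let $\Lambda\ge1$ be a parameter, to be fixed in terms of $a$ and $\omega$. The constants $C_0,c_0$ depend only on $\omega$, while $C_B$ may also depend on $B=G+M$. The notation $o(1)$ refers to $m\to\infty$ with $B$ and $\Lambda$ fixed. We define $u$ and $D$ for $x\ge0$, and extend them evenly. Steps 1 and 2 do not use \eqref{e:osg}.

\smallskip
\textit{Step 1: single modes.} Let $k^2$ be the lowest eigenvalue of $-\partial_x^2+m^2G_{11}(x)$ on $L^2(\R)$, and let $f_0$ be its positive, even eigenfunction. Since $\min G_{11}=1/2$, we have $k^2=(1/2+o(1))m^2$. For $0\le x\le1$ we put $u=f_0(x)e^{im\theta_1}$ and $D=0$.

For $\xi\in\Z^2$ and $x\ge1$, call $(G(x)\xi\cdot\xi)^{1/2}$ the \textit{size} of $\xi$ at $x$. Suppose that $\xi$ has size $N\ge m$ at some point. By (a), the function $\tau_\xi:=(G\xi\cdot\xi-k^2)^{1/2}$ satisfies
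\[
N/2\le\tau_\xi\le2N,\qquad|\tau_\xi'|\le C_BN\qquad\text{on }[1,\infty).
\]
Let $f_\xi$ be a positive, decaying solution of $f''=\tau_\xi^2f$ on $[1,\infty)$. It is unique up to a factor, and $f_0$ is such a solution for $\xi=(m,0)$. Put $q_\xi:=-f_\xi'/f_\xi>0$. The difference $y=q_\xi-\tau_\xi$ vanishes for $x\ge2$ and satisfies $y'=(q_\xi+\tau_\xi)y-\tau_\xi'$. Integrating from right to left gives
\begin{equation}\label{e:q}
|q_\xi-\tau_\xi|\le C_B,\qquad|q_\xi'|=|q_\xi^2-\tau_\xi^2|\le C_BN .
\end{equation}
The function $f_\xi e^{i\xi\cdot\theta}$ is annihilated by $\cL_B+k^2$ outside of the layers. By \eqref{e:transp}, the same is true inside any layer whose vector $v$ satisfies $\xi\in\Z v$.

\smallskip
\textit{Step 2: exchanging one mode for another.} Suppose that $u=f_\xi e^{i\xi\cdot\theta}$ just to the left of $x_0\ge1$, and that $\xi$ has size $N\ge m$ at $x_0$. Let $w\in\Z^2\setminus\{0\}$ satisfy $|w|\le C_B$, and suppose that the lines through $w$ and $\xi$ make an angle of at least $\pi/8$. Put
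\[
\delta:=N^{-1/3},\qquad\eta:=\Lambda\mu(\delta),\qquad Q:=4\eta N\delta\ge N^{1/3}.
\]
Uniformly for $N\ge m$, we have $\eta=o(1)$ by \eqref{e:muprop}, and $\delta=o(\eta)$ because $\omega$ is unbounded. Suppose that the \textit{zone} $Z:=[x_0,x_0+\delta]$ lies in $[1,2]$ and does not meet the interior of a layer.

Choose $\xi'\in\Z w$ whose size at $x_0$ is $(1+\eta)N+O(C_B)$. Then $|\tau_{\xi'}-\tau_\xi|\le3\eta N$ at $x_0$, and so by \eqref{e:q},
\[
|q_{\xi'}-q_\xi|\le3\eta N+C_B(N\delta+1)\le4\eta N=Q/\delta\qquad\text{on }Z .
\]
Let $\Theta(x):=4Q\,\chi((x-x_0)/\delta)$, where $\chi$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Put
\[
f:=f_\xi e^{-\Theta},\qquad g:=f_{\xi'},
\]
with $f_{\xi'}$ normalized by $g(x_0)=e^{-2Q}f(x_0)$. Then
\begin{equation}\label{e:ratio}
g/f\le e^{-Q}\ \text{ on the left third of }Z,\qquad f/g\le e^{-Q}\ \text{ on the right third of }Z .
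\end{equation}
Choose a closed interval of length $\delta^2$ in the interior of each of these two thirds. Let $\chi_-$ increase from $0$ to $1$ inside the left interval, and let $\chi_+$ decrease from $1$ to $0$ inside the right one, with $\chi_\pm^{(j)}=O(\delta^{-2j})$. On $Z$ we define
\[
u:=\chi_+fe^{i\xi\cdot\theta}+\chi_-ge^{i\xi'\cdot\theta},
\]
and we now choose $D$ so that $(\cL_{B+D}+k^2)u=0$ there.

We have $f''=(\tau_\xi^2+E)f$, where $E:=2q_\xi\Theta'+\Theta'^2-\Theta''$ is supported in the middle third. By \eqref{e:q}, and since $C_B\le1/\delta\le N$,
\[
|E|+\delta|E'|\le C_0\eta N^2 .
\]
Let $\zeta\in\R^2$ satisfy $\zeta\cdot\xi=1$ and $\zeta\cdot\xi'=0$. The angle condition gives $|\zeta|\le C_0/N$. In the middle third we put $D:=E(x)\,\zeta\otimes\zeta$, and then both terms of $u$ solve the equation there.

In the left third,
\[
(\cL_B+k^2)u=he^{i\xi'\cdot\theta},\qquad h:=(\chi_-''-2q_{\xi'}\chi_-')g .
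\]
We let $D$ be the matrix given by Lemma \ref{l:layer} for the functions $f$, $\chi_-g$, $h$. It is supported in the left interval, which becomes a new layer. By \eqref{e:q} and \eqref{e:ratio}, its $C^1$ norm is at most $N^{C_0}e^{-Q}\le\eta$. In the right third we do the same with the roles of the two modes reversed.

Thus $D$ vanishes near the ends of $Z$, and
\begin{equation}\label{e:dzone}
|D|+\delta|\nabla D|\le C_0\Lambda\mu(\delta)\qquad\text{on }Z\times\T^2 .
\end{equation}
Near the right end of $Z$ we have $u=f_{\xi'}e^{i\xi'\cdot\theta}$, and the amplitude there is at most $e^{-2Q}$ times its value at $x_0$. If $N^+$ is the size of $\xi'$ at the right end, then
\[
\log N^+-\log N=\log(1+\eta)+O(C_B\delta)=(1+o(1))\Lambda\delta\,\omega(\tfrac13\log N).
\]
By the doubling of $\omega$, it follows that
\begin{equation}\label{e:gain}
c_0\Lambda\delta\le\int_{\log N}^{\log N^+}\frac{dT}{\omega(T)}\le2\Lambda\delta .
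\end{equation}

If $D$ satisfies \eqref{e:dzone} on zones with disjoint interiors, and vanishes elsewhere, then
\begin{equation}\label{e:dall}
|D(p)-D(p')|\le C_0\Lambda\mu(|p-p'|).
\end{equation}
Indeed, for two points in the same zone we use the gradient bound if $|p-p'|\le\delta$, and the bound on $|D|$ together with \eqref{e:muprop} otherwise. In the remaining cases we compare $D(p)$ and $D(p')$ with the value $0$ at the nearest end of the zone, and use \eqref{e:muprop} again.

\smallskip
\textit{Step 3: the chain of exchanges.} The layers of $B$ divide $[1,2]$ into finitely many gaps, which we cross from left to right. Suppose that we enter a gap with a mode parallel to $v_0$. Let $v$ be the vector of the layer which follows the gap, or $v=(1,0)$ for the last gap. One of the vectors $(1,0)$, $(0,1)$, $(1,1)$, call it $w$, spans a line making an angle of at least $\pi/8$ with those of both $v_0$ and $v$.

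Starting at the left end of the gap, we apply Step 2 on consecutive zones, in pairs. The first exchange of each pair leads to a mode in $\Z w$, and the second to a mode in $\Z v$. We stop when a pair ends less than $2m^{-1/3}$ from the right end of the gap. For large $m$ there is at least one pair in each gap. We then continue $u$ as a single mode, with $D=0$, through the rest of the gap and through the next layer. By Step 1 it still solves the equation there.

Let us check that this is legitimate. Each exchange increases the size $N$ of the current mode, and outside of the zones $\log N$ varies by at most $C_B$ in total. By \eqref{e:gain}, the increase of $\log N$ in the first gap tends to infinity with $m$. So we always have $N\ge m$, and every zone has length at most $m^{-1/3}$. The variation of $\log N$ outside of the zones changes $\int^{\log N}dT/\omega$ by at most $C_B/\omega(\log m)=o(1)$. Hence the upper bound in \eqref{e:gain}, together with \eqref{e:osg}, shows that $N$ stays bounded for fixed $m$. The lengths of the zones are therefore bounded below, and we reach $x=2$ after finitely many exchanges.

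The new layers are disjoint from the old ones and have total length at most $2m^{-1/3}$. Also $\sup|D|=o(1)$. So $B+D$ is admissible, the terms $E\,\zeta\otimes\zeta$ being added to $G$.

By (b), the zones have total length at least $1/3$. Let $N_*$ be the size of the final mode at $x=2$. The lower bound in \eqref{e:gain} gives
\[
\int_{\log m}^{\log N_*}\frac{dT}{\omega(T)}\ge c_0\Lambda/3-o(1).
\]
Fix $\Lambda\ge1$ with $c_0\Lambda/3\ge a+4$. Then \eqref{e:dall} gives \eqref{e:dmod}, and by \eqref{e:phiprop},
\[
N_*\ge\Phi_{a+3}(m)\ge e^3\Phi_a(k).
\]

For $x\ge2$ we continue $u$ as a single mode. Its amplitude is at most $f_0(1)e^{-\tau_*(x-2)}$, where $\tau_*=(N_*^2-k^2)^{1/2}\ge N_*/2$. On the other hand $f_0$ is convex on $[1/2,1]$ and $f_0'(1)<0$, so $f_0\ge f_0(1)$ on that interval. Multiply $u$ by a fixed even cutoff which equals $1$ for $|x|\le3$ and is supported in $|x|<4$. The result satisfies
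\[
\|(\cL_{B+D}+k^2)u\|\le C\tau_*e^{-\tau_*}\|u\|,
\]
which gives \eqref{e:quasi} for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
We first explain how to pass to $\R^n$. Embed $\T^{n-1}$ in $\R^n$ as a smooth hypersurface. In a tubular neighborhood, with coordinates $(y,\theta)$, Lebesgue measure is $J(y,\theta)\,dy\,d\theta$. Replace $y$ by $x:=C\int_0^yJ(y',\theta)\,dy'$, with $C$ large. This gives an embedding $\iota\colon[-5,5]\times\T^{n-1}\to\R^n$ with constant Jacobian.

Let $B(x,\theta_1,\theta_2)\in C^\mu$ be positive definite and equal to $I$ for $|x|\ge2$. Put
\[
A:=D\iota\,\diag(1,B,I_{n-3})\,D\iota^{\,T}\qquad\text{for }|x|\le4 .
\]
For $4\le|x|\le5$ interpolate smoothly between this formula and $I$, and elsewhere put $A=I$. Then $A\in C^\mu$. On functions of $(x,\theta_1,\theta_2)$ supported in $|x|<4$, the operator $P=-\nabla\cdot A\nabla$ acts as $-\cL_B$. Take $R\ge1$ so large that the image of $\iota$ lies in $B_{R/2}$.

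(i) Starting from $B_0=\kappa I$, apply Lemma \ref{l:stage} repeatedly, with $a+1$ in place of $a$. We obtain $B_j=B_{j-1}+D_j$, numbers $k_j\to\infty$, and functions $u_j$ with $\|u_j\|=1$. Put $s_0=1/e$. Once $D_j$ is chosen, take $s_j<s_{j-1}/2$ so small that
\[
\sup|\nabla D_j|\le2^{-j}\omega(\log(1/s_j)).
\]
At the $j$th stage we take $m$ so large that
\begin{equation}\label{e:sparse}
\sup|D_j|\le2^{-j}\mu(s_{j-1}),\qquad\sup|D_j|\,\|\nabla u_i\|\le2^{-j}e^{-\Phi_{a+1}(k_i)}\quad\text{for }i<j .
\end{equation}
Let $B:=\lim B_j$. By (a), $B\ge I/2$, and $B=I$ for $|x|\ge2$.

To see that $B\in C^\mu$, let $s=|p-p'|\in(s_J,s_{J-1}]$. For $j<J$, the choice of $s_j$ gives $|D_j(p)-D_j(p')|\le2^{-j}\mu(s)$. For $j>J$, \eqref{e:sparse} and \eqref{e:muprop} give $|D_j(p)-D_j(p')|\le C2^{-j}\mu(s)$. For the one remaining index we use \eqref{e:dmod}, whose constant does not depend on the stage.

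Now pass to $\R^n$, and renormalize so that $\|u_j\|=1$. By \eqref{e:quasi} and \eqref{e:sparse},
\[
\|(P-k_j^2)u_j\|_{H^{-1}}\le Ce^{-\Phi_{a+1}(k_j)}.
\]
Since $A$ is rough, $u_j$ need not belong to $D(P)$, and we correct it as follows. Put $y_j:=(k_j^2+1)(P+1)^{-1}u_j$. Then
\[
y_j-u_j=-(P+1)^{-1}(P-k_j^2)u_j,\qquad (P-k_j^2)y_j=(k_j^2+1)(u_j-y_j),
\]
and in particular $\|y_j-u_j\|_{H^1}\le Ce^{-\Phi_{a+1}(k_j)}$. Let $v_j:=\chi y_j\in D(P)$, where $\chi\in C_0^\infty(B_R)$ equals $1$ on $B_{R/2}$. Then $\|v_j\|\to1$, and
\[
(P-k_j^2)v_j=(k_j^2+1)\chi(u_j-y_j)-[\Delta,\chi](y_j-u_j).
\]
By \eqref{e:phiprop}, it follows that for large $j$,
\begin{equation}\label{e:final}
\|(P-k_j^2)v_j\|\le e^{-\Phi_a(k_j)}\|v_j\|.
\end{equation}

Apply $(P-z^2)^{-1}$ to $(P-z^2)v_j$, with $z=k_j+i\varepsilon$, and let $\varepsilon\to0$. This gives the first inequality in \eqref{e:t3}. For the second, let $u$ be the wave with data $(v_j,ik_jv_j)$, and put $t_j:=\exp\Phi_a(k_j)$. By \eqref{e:final} and the energy inequality,
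\[
\big\|\partial_t\big(u-e^{ik_jt}v_j\big)\big\|\le\|v_j\|,\qquad 0\le t\le t_j .
\]
So $\|\partial_tu(t_j)\|_{B_R}\ge(k_j-1)\|v_j\|$, while $\|Pv_j\|+k_j\|\nabla v_j\|\le Ck_j^2\|v_j\|$. Hence $\cD(t_j)\ge c/k_j=c/\Phi_a^{-1}(\log t_j)$.

(ii) Take $B=\kappa I$ and $\Lambda=1$ in Steps 1 and 2 of the proof of Lemma \ref{l:stage}. Starting at $x=1$, perform exchanges on consecutive zones, with $w$ equal to $(0,1)$ and $(1,0)$ in turn. By \eqref{e:gain}, the total length of the zones is at most $c_0^{-1}\int_{\log m}^\infty dT/\omega$. This is less than $1/2$ when $m$ is large. So the process goes on forever, the zones fill an interval $[1,x_*)$ with $x_*<3/2$, and the sizes $N_j$ tend to infinity.

In the $j$th zone, $|u|+|\nabla u|\le CN_j^{C_0}\exp(-2N_{j-1}^{1/3})$, and this tends to $0$ because $N_j\le2N_{j-1}$. Extend $u$ and $D$ by zero for $x\ge x_*$, and evenly in $x$. Then $u$ is $C^1$ and compactly supported, and it solves $(\cL_{B+D}+k^2)u=0$ weakly. Also $D\in C^\mu$ by \eqref{e:dall}, and $\sup|D|$ is small. Passing to $\R^n$ gives the desired eigenfunction.
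\end{proof}

\end{document}
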